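\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf State evolution for first-order and saddle updates:\\ A short proof by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
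Celentano, Cheng, Pananjady and Verchand proved that algorithms which mix first-order and saddle point updates on a single Gaussian matrix follow a state evolution, even when the updates are nonseparable. We give short proofs of both of their theorems. For the finite-sample guarantee, we interpolate between the whole trajectory and its state evolution, integrate by parts, and apply Gr\"onwall's inequality. The argument uses neither conditioning nor a min-max comparison inequality, and it sees the two kinds of update only through one deterministic stability lemma. It also improves the error after $T$ steps from order $n^{-2^{-T}}$ to the optimal order $n^{-1/2}$. For existence and uniqueness of the state evolution, we keep the original variational problem and replace its analysis by two changes of sign.
\end{abstract}

\tableofcontents

\section{Introduction}

When an algorithm reuses one random matrix, its iterates depend on that matrix in a complicated way. In high dimensions their statistics can often be predicted by a simpler model, the \emph{state evolution}, in which each matrix-vector product becomes a Gaussian vector plus a linear memory term. Such results were first obtained for approximate message passing \cite{DMM,BM,Bol}, and later for nonseparable maps \cite{BMN} and general first-order methods \cite{CMW}.

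Let $X\in\R^{n\times d}$ have i.i.d.\ $\N(0,1/d)$ entries. A \emph{first-order update} applies Lipschitz maps to the products $Xv$ and $-X^\top u$ formed from the current iterates. A \emph{saddle update} instead solves
\[
\min_{v\in\R^d}\max_{u\in\R^n}\ \bigl\{u^\top Xv-\phi^u(u)+\phi^v(v)\bigr\},
\]
with smooth, strongly convex penalties that may depend on the history. Celentano, Cheng, Pananjady and Verchand \cite{CCPV} showed that any interleaving of these updates has a unique state evolution, and that $T$ steps follow it up to an error of order $n^{-2^{-T}}$. Their finite-sample proof is an induction over the steps. It conditions on the past and approximates the conditional mean of $X$. It then handles each saddle step through the convex Gaussian min-max theorem \cite{TOH} and approximate stationary points of an auxiliary objective. Every such step costs a square root in the rate.

Other proofs are available for first-order methods. Reeves \cite{Ree} obtains the rate $n^{-1/2}$ for nonseparable maps from an explicit coupling, and Dandi et al.\ \cite{DGPZ} use the dynamical cavity method. Closest in spirit to our argument is the work of Panahi \cite{Pan}. He applies Gaussian comparison to a whole first-order trajectory, viewed as the zero of a Gaussian process, and obtains an exact identity in law between a perturbed algorithm and a surrogate with random coefficients. Beyond first-order methods, Zhang and Li \cite{ZL} analyze iterated linear programs. These fall outside the present assumptions, and that proof again combines conditioning with the min-max theorem.

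\subsection*{Contributions and organization}

We reprove both main results of \cite{CCPV}, the second with a better rate. Section~\ref{sec:setting} describes the algorithms and Section~\ref{sec:results} states the theorems. Sections~\ref{sec:unique} and~\ref{sec:finite} prove them, and Section~\ref{sec:discussion} lists some limitations. No lemma of \cite{CCPV} is used.

The main new step is in Section~\ref{sec:finite}. We turn the matrix on while turning the Gaussian fields and memory terms off. We then exhibit a vector field that preserves the Gaussian measure exactly and along which the trajectory barely moves. The remaining motion is controlled by the errors in four $T\times T$ moment matrices, and these errors satisfy a closed integral inequality.

Several ingredients are borrowed. Closing a Gaussian interpolation with a differential inequality is familiar from spin glass theory, for example from Lata{\l}a's argument \cite[Chapter~1]{Tal}. For a single $M$-estimator, Bellec and coauthors \cite{BZ,BS,Bel} express derivatives in the design through response matrices and control their traces by second-order Stein formulas. We use both ideas. The variational problem in Section~\ref{sec:unique} is that of \cite{CCPV}, who credit the approach to \cite{MRSY}. Our contribution there is the two sign arguments.

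\subsection*{Notation}

Put $\Lambda=n/d$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\op$ for the operator norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random quantity. A matrix $U$ has columns $u_1,u_2,\dots$, and $U_k$ consists of the first $k$ of them. A function $\psi$ is \emph{pseudo-Lipschitz} if $|\psi(z)-\psi(z')|\le(1+|z|+|z'|)\,|z-z'|$. Other constants are handled by rescaling $\psi$.

\section{Formal setting}\label{sec:setting}

\subsection{Family of iterative algorithms}

Fix a horizon $T$. The auxiliary randomness is $\eps=(\eps_u,\eps_v)$, where $\eps_u\in\R^{n\times T}$ has i.i.d.\ $\N(0,1/n)$ entries, $\eps_v\in\R^{d\times T}$ has i.i.d.\ $\N(0,1/d)$ entries, and $X,\eps_u,\eps_v$ are independent. The algorithm starts at $u_1=f_1^u(\eps_u)$ and $v_1=f_1^v(\eps_v)$. Each later step is of one of two prescribed types.

\begin{definition}[First-order update]
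$u_k=f_k^u(Xv_{k-1};U_{k-1},\eps_u)$ and $v_k=f_k^v(-X^\top u_{k-1};V_{k-1},\eps_v)$.
\end{definition}

\begin{definition}[Saddle update]
$(u_k,v_k)$ is the saddle point of $u^\top Xv-\phi_k^u(u;U_{k-1},\eps_u)+\phi_k^v(v;V_{k-1},\eps_v)$.
\end{definition}

\begin{assumption}\label{asm:reg}
The penalties $\phi_k^u,\phi_k^v$ are differentiable and $\mu$-strongly convex in their first argument. The maps $f_k^u,f_k^v,\nabla\phi_k^u,\nabla\phi_k^v$ are $L$-Lipschitz in all arguments jointly and have norm at most $K_0$ at the origin.
\end{assumption}

Here $\nabla$ acts on the first argument. The regularity conditions in \cite{CCPV} are written with the history suppressed. We read them as covering the history too, which is how they are used in Lemma~5.1 of that paper. Some such condition is necessary: if $v_2=-X^\top u_1$ and a later iterate could record the sign of a coordinate of $v_2$, that iterate would not concentrate.

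\subsection{A common form for the updates}

Call a pair $(U,Y)$ of matrices with $n$ rows \emph{admissible} if $u_1=f_1^u(\eps_u)$ and
\[
u_k=f_k^u(y_{k-1};U_{k-1},\eps_u)\ \text{ at first-order steps},\qquad
y_k=\nabla\phi_k^u(u_k;U_{k-1},\eps_u)\ \text{ at saddle steps}.
\]
Admissibility of a pair $(V,Y)$ is defined in the same way from $f_k^v$, $\phi_k^v$ and $\eps_v$. By the optimality conditions for a saddle point, running the algorithm amounts to requiring that $(U,XV)$ and $(V,-X^\top U)$ be admissible.

The \emph{mirror image} of a statement is obtained by exchanging $u$ with $v$, $X$ with $-X^\top$, and the Gaussian fields $H$ and $G$ introduced below. The normalizing factor $1/d$ is left unchanged. We usually write only one of two mirror-image calculations.

\section{Main results}\label{sec:results}

\subsection{State evolution}

\begin{definition}\label{def:SE}
A \emph{state evolution} of length $k\le T$ consists of square-integrable $n\times k$ matrices $(H,U^\SE,\widehat U)$, defined jointly with $\eps_u$, and square-integrable $d\times k$ matrices $(G,V^\SE,\widehat V)$, defined jointly with $\eps_v$. Writing $K_u=\E[(U^\SE)^\top U^\SE]$ and $K_v=\E[(V^\SE)^\top V^\SE]$, we require the following.
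\begin{enumerate}
\item[(a)] $G$ has i.i.d.\ rows $\N(0,K_u/d)$ and is independent of $\eps_v$. Likewise, $H$ has i.i.d.\ rows $\N(0,K_v/d)$ and is independent of $\eps_u$.
\item[(b)] $\widehat U=U^\SE B_u$ and $\widehat V=V^\SE B_v$ for some deterministic upper triangular matrices $B_u,B_v$.
\item[(c)] $(U^\SE,H-\widehat U)$ and $(V^\SE,G-\widehat V)$ are admissible.
\item[(d)] $\E[(U^\SE)^\top\widehat U]=\E[G^\top V^\SE]$ and $\E[(V^\SE)^\top\widehat V]=\E[H^\top U^\SE]$.
\end{enumerate}
\end{definition}

This is the system of \cite[Section~3.1]{CCPV}. Our $H$ is their $\sqrt\Lambda\,H^\SE$, our $K_u,K_v$ are their $K^g,K^h$, and $B_u,B_v$ collect their coefficients $L^u,L^v$. The initial condition $\hat u_1=0$, $\hat v_1=0$ follows from (a)--(d). Fixed initializations correspond to constant maps $f_1^u,f_1^v$.

\begin{theorem}[{\cite[Theorem~3.1]{CCPV}}]\label{thm:unique}
Under Assumption~\ref{asm:reg}, a state evolution of each length $k\le T$ exists, and the laws of $(\eps_u,H,U^\SE,\widehat U)$ and $(\eps_v,G,V^\SE,\widehat V)$ are unique. The matrices $B_u,B_v$ can be chosen with nonnegative diagonals.
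\end{theorem}

\subsection{Finite-sample guarantees}

Now take the state evolution of length $T$, with its two halves independent. We make the same nondegeneracy assumption as \cite{CCPV}. It determines $B_u$ and $B_v$ uniquely.

\begin{assumption}\label{asm:nondeg}
$K_u$ and $K_v$ are invertible.
\end{assumption}

For the iterates $U,V$ of the algorithm, the empirical counterparts of $H$ and $G$ are
\[
\widetilde H=XV+UB_u\qquad\text{and}\qquad\widetilde G=-X^\top U+VB_v.
\]

\begin{theorem}\label{thm:finite}
Under Assumptions~\ref{asm:reg} and~\ref{asm:nondeg}, there is a constant $C$, depending only on $(\mu,L,K_0)$ and the state evolution parameters $(T,\Lambda,K_u,K_v,B_u,B_v)$, with the following property. For every pseudo-Lipschitz $\psi$ and every $\delta\in[e^{-2n},1)$, with probability at least $1-\delta$,
\[
\bigl|\psi(U,\widetilde H,V,\widetilde G)-\E\,\psi(U^\SE,H,V^\SE,G)\bigr|\le C\sqrt{\frac{\log(e/\delta)}{n}}.
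\]
\end{theorem}

This contains \cite[Theorem~3.2]{CCPV}, which concerns two test functions $\psi_n(U,\widetilde H)$ and $\psi_d(V,\widetilde G)$. Given $\delta\in(e^{-n},1)$, apply Theorem~\ref{thm:finite} to each of them with $\delta/2$. Both errors are then at most $C\sqrt r$, where $r=\log(10T^2/\delta)/n$. Since $r\le1+\log(10T^2)$,
\[
C\sqrt r\ \le\ C\sqrt{1+\log(10T^2)}\;r^{2^{-T}}\ \le\ 2C\,(T!)^2\Bigl(\frac{\log(10T^2/\delta)}{n}\Bigr)^{2^{-T}},
\]
which is the bound stated there. Our constant depends on the horizon, as does the constant $C_\SE$ of \cite{CCPV}; see the remarks after their Theorem~3.2. The exponent $1/2$ cannot be improved, since for a fixed unit vector $u_1$ the quantity $d\,|\tilde g_1|^2$ is chi-squared with $d$ degrees of freedom.

\section{Proof of Theorem~\ref{thm:unique}: Existence and uniqueness}\label{sec:unique}

We add one column at a time, starting from the empty state evolution. In this section we drop the superscript $\SE$, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ denote the $L^2$ inner product and norm.

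\subsection{Induction hypothesis}

Suppose the theorem holds for length $k-1$. The first $k-1$ columns of any state evolution of length $k$ form one of length $k-1$, so their law is known. We call these columns, together with $\eps$, the \emph{past}. The $v$-half of the past is a function of $(\eps_v,G_{k-1})$. Indeed, first-order steps are explicit, and at a saddle step $j$ the equation
\[
\nabla\phi_j^v(v_j)+(B_v)_{jj}v_j=g_j-\textstyle\sum_{i<j}(B_v)_{ij}v_i
\]
has a unique solution because $(B_v)_{jj}\ge0$. The mirror statement holds too.

Let $\cH_u$ and $\cH_v$ be the spaces of square-integrable vectors in $\R^n$ and $\R^d$ on probability spaces carrying the two halves of the past. In either space, let $\Pi$ project onto the orthogonal complement of the past iterates. Put $e(w)=\Pi w/\|\Pi w\|$, with $e(w)=0$ if $\Pi w=0$. Define linear maps $\sG:\cH_u\to\cH_v$ and $\sH:\cH_v\to\cH_u$ by
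\[
\sG u_j=g_j,\quad \sH v_j=h_j\quad(j<k),\qquad \sG\Pi=0,\quad\sH\Pi=0.
\]
They are well defined because, by (a), the Gram matrices of the $g_j$ and the $h_j$ are proportional to those of the $u_j$ and the $v_j$. \emph{Innovations} are vectors $\xi_g\sim\N(0,I_d/d)$ and $\xi_h\sim\N(0,I_n/d)$, each independent of its half of the past.

\begin{lemma}\label{lem:columns}
New columns $(h,u,\hat u)$ and $(g,v,\hat v)$ preserve conditions (a), (b) and (d) if and only if, after enlarging the probability spaces if necessary, there are innovations for which
\begin{equation}\label{eq:columns}
\begin{aligned}
g&=\sG u+\|\Pi u\|\,\xi_g, &\qquad \hat u&=\sG^*v+\ip{\xi_g}{v}\,e(u),\\
h&=\sH v+\|\Pi v\|\,\xi_h, &\qquad \hat v&=\sH^*u+\ip{\xi_h}{u}\,e(v).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Gaussian regression, (a) holds for $G$ exactly when $g-\sG u$ is independent of the past and has law $\N(0,\|\Pi u\|^2I_d/d)$. This is the formula for $g$; if $\Pi u=0$, we adjoin a fresh $\xi_g$. Condition (b) and the last column of (d) say that $\hat u$ lies in the span of $u_1,\dots,u_{k-1},u$ and satisfies $\ip{u_j}{\hat u}=\ip{g_j}{v}$ for $j<k$ and $\ip{u}{\hat u}=\ip{g}{v}$. These requirements determine $\hat u$, and the stated formula meets them. The last row of (d) is automatic. For $j<k$, the induction hypothesis gives $\hat u_j=\sG^*v_j$, so $\ip{u}{\hat u_j}=\ip{\sG u}{v_j}=\ip{g}{v_j}$. The rest is the mirror image.
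\end{proof}

It remains to choose $(u,v)$ so that (c) holds. By \eqref{eq:columns}, the new diagonal entries of $B_u$ and $B_v$ can be taken nonnegative provided that
\begin{equation}\label{eq:signs}
\ip{\xi_g}{v}\ge0\qquad\text{and}\qquad\ip{\xi_h}{u}\ge0.
\end{equation}

\subsection{Induction step for first-order updates}

At a first-order step, and at $k=1$, condition (c) prescribes $u$ and $v$ as square-integrable functions of the past. Both inner products in \eqref{eq:signs} vanish. Lemma~\ref{lem:columns} therefore gives existence and uniqueness in law.

\subsection{Induction step for saddle updates}

We suppress the index $k$ and the history in the penalties, and normalize them so that $\phi^u(0)=\phi^v(0)=0$. Condition (c) reads
\begin{equation}\label{eq:kkt}
h-\hat u=\nabla\phi^u(u),\qquad g-\hat v=\nabla\phi^v(v).
\end{equation}

\paragraph{Existence.}
Let $\cH_u$ and $\cH_v$ consist of the square-integrable functions of the respective past and innovation. Following \cite{CCPV}, consider
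\[
\fL(u,v)=\ip{\sH v}{u}+\|\Pi v\|\ip{\xi_h}{u}-\ip{\sG u}{v}-\|\Pi u\|\ip{\xi_g}{v}-\E\phi^u(u)+\E\phi^v(v).
\]
We use a standard minimax theorem \cite[Chapter~VI, Proposition~2.2]{ET}. A continuous concave-convex function on a product of nonempty closed convex subsets of Hilbert spaces has a saddle point, provided that $\fL(u_0,v)\to+\infty$ as $\|v\|\to\infty$ and $\fL(u,v_0)\to-\infty$ as $\|u\|\to\infty$ for some feasible $u_0,v_0$. This applies on the half-spaces \eqref{eq:signs}, with $u_0=0$ and $v_0=0$. Let $(u,v)$ be the resulting saddle point.

The constraints are inactive. To see this, let $w\mapsto w^\flat$ be the unitary map on $\cH_v$ that substitutes $-\xi_g$ for $\xi_g$. It fixes the past, so it changes only one term of $\fL$:
\[
\fL(u,w^\flat)=\fL(u,w)+2\|\Pi u\|\ip{\xi_g}{w}.
\]
If $w$ is infeasible, then $w^\flat$ is feasible and has no larger value. Hence $v$ minimizes the strongly convex function $\fL(u,\cdot)$ over all of $\cH_v$. Moreover, if $\Pi u=0$, then $v^\flat$ is also a minimizer, so $v^\flat=v$ and $\ip{\xi_g}{v}=0$.

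By the mirror image of the last statement, $\Pi v=0$ implies $\ip{\xi_h}{u}=0$. So the only nonsmooth term of $\fL(u,\cdot)$, namely $\ip{\xi_h}{u}\|\Pi\cdot\|$, either vanishes identically or is differentiable at $v$. Setting the gradient to zero gives $\hat v-g+\nabla\phi^v(v)=0$, with $g,\hat v$ as in \eqref{eq:columns}. This and its mirror image are \eqref{eq:kkt}.

\paragraph{Uniqueness.}
Mark any other solution with primes. It has the form \eqref{eq:columns} with innovations $\xi_g',\xi_h'$, but need not satisfy \eqref{eq:signs}. The solution just constructed is a function of the past and the innovations. We may therefore realize it on the primed spaces with $\xi_g=\eta\,\xi_g'$ and $\xi_h=\tilde\eta\,\xi_h'$, for any signs $\eta,\tilde\eta$. The numbers
\[
a=\|\Pi u\|,\qquad a'=\|\Pi u'\|,\qquad\sigma=\ip{\xi_g}{v},\qquad\sigma'=\ip{\xi_g'}{v'}
\]
do not depend on these signs. Write $e=e(u)$ and $e'=e(u')$. When we substitute \eqref{eq:columns}, the terms containing $\sG$ cancel, leaving
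\begin{align*}
\ip{g-g'}{v-v'}-\ip{\hat u-\hat u'}{u-u'}
&=\ip{a\xi_g-a'\xi_g'}{v-v'}-\ip{\sigma e-\sigma'e'}{ae-a'e'}\\
&=(a\sigma'+a'\sigma)\bigl(\ip{e}{e'}-\eta\bigr).
\end{align*}
Take $\eta=1$ if $a\sigma'+a'\sigma\ge0$, and $\eta=-1$ otherwise. The expression above is then nonpositive, whatever $\tilde\eta$ is. Choose $\tilde\eta$ by the mirror rule and add the two inequalities. By \eqref{eq:kkt} and strong convexity,
\[
\mu\|u-u'\|^2+\mu\|v-v'\|^2\le\ip{\nabla\phi^u(u)-\nabla\phi^u(u')}{u-u'}+\ip{\nabla\phi^v(v)-\nabla\phi^v(v')}{v-v'}\le0.
\]
Thus $u=u'$ and $v=v'$, whence $a=a'$ and $\sigma=\eta\sigma'$. If $\eta=-1$, this gives $a\sigma'+a'\sigma=0$, contrary to the choice of $\eta$. So $\eta=1$, and likewise $\tilde\eta=1$. By \eqref{eq:columns}, the remaining columns agree as well. \qed

\section{Proof of Theorem~\ref{thm:finite}: Interpolating to the state evolution}\label{sec:finite}

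Throughout, $C$ denotes a constant with the dependence allowed in the theorem. We need two lemmas. The first concerns a deterministic system that includes both the algorithm and its state evolution. Given $M\in\R^{n\times d}$, $\theta\in[0,1]$, a forcing term $W=(W^u,W^v)$ and a value of $\eps$, we seek $S=(U,V,Y^u,Y^v)$ such that
\begin{equation}\label{eq:forced}
Y^u=MV-\theta UB_u+W^u,\qquad Y^v=-M^\top U-\theta VB_v+W^v,\qquad (U,Y^u)\text{ and }(V,Y^v)\text{ are admissible}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
The system \eqref{eq:forced} has a unique solution $S$, which is locally Lipschitz in $(M,\theta,W,\eps)$. With $\rho=C(1+\|M\|_\op)^T$, it is $\rho$-Lipschitz in $(W,\eps)$ and satisfies $|S|\le\rho\,(1+|W|+|\eps|)$. At a point of differentiability, let $J=\partial S/\partial W$. Then the derivative of $S$ in a direction $(\dot M,\dot\theta,\dot W)$, with $\eps$ fixed, is
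\begin{equation}\label{eq:chain}
J\bigl[\,\dot W^u+\dot MV-\dot\theta\,UB_u,\ \ \dot W^v-\dot M^\top U-\dot\theta\,VB_v\,\bigr].
\end{equation}
\end{lemma}

We prove this in Section~\ref{sec:helper}. The second lemma collects standard facts, which we derive in Appendix~\ref{app:gauss}. Call a function \emph{tame} if it is locally Lipschitz and its gradient has polynomial growth.

\begin{lemma}[Gaussian calculus]\label{lem:gauss}
Let $x\sim\N(0,\Sigma)$ with $\Sigma$ invertible, and put $\partial_a^*f=(\Sigma^{-1}x)_af-\partial_af$. For tame $f$ and $F$, coordinates $a$ and $b$, and $p\ge1$:
\begin{enumerate}
\item[(i)] $\E[F\,\partial_a^*f]=\E[f\,\partial_aF]$;
\item[(ii)] $\E[\partial_aF\,\partial_b^*f]=\E[\partial_bF\,\partial_a^*f]$;
\item[(iii)] $\E[\partial_a^*f\,\partial_b^*F]=(\Sigma^{-1})_{ab}\E[fF]+\E[\partial_bf\,\partial_aF]$;
\item[(iv)] $\|f-\E f\|_p\le C_0\sqrt{p\|\Sigma\|_\op}\;\|\nabla f\|_p$, where $C_0$ is universal.
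\end{enumerate}
\end{lemma}

\paragraph{Proof roadmap.}
Step~0 defines the path and a quantity $\Delta$ that measures how far four moment matrices are from their predictions. Step~1 shows that $\Delta$ also controls certain traces of $J$. Steps~2 and~3 show that expectations change along the path at rate at most $C\Delta$. Step~4 applies this to the moments that define $\Delta$, and Step~5 concludes.

\subsection{The interpolation argument}

\paragraph{Step 0: The path.}
Let $X,H,G,\eps_u,\eps_v$ be independent, and collect them in a Gaussian vector $x$. Its covariance $\Sigma$ is invertible by Assumption~\ref{asm:nondeg}, and $\|\Sigma\|_\op\le C/d$. Explicitly,
\[
\partial^*_{X_{ij}}=d\cdot X_{ij}-\partial_{X_{ij}},\qquad
\partial^*_{H_{ik}}=d\cdot(HK_v^{-1})_{ik}-\partial_{H_{ik}},\qquad
\partial^*_{G_{jk}}=d\cdot(GK_u^{-1})_{jk}-\partial_{G_{jk}}.
\]
For $\tau\in[0,\pi/2]$, write $s=\sin\tau$ and $c=\cos\tau$. From now on, $S=(U,V,Y^u,Y^v)$ is the solution of \eqref{eq:forced} with
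\[
M=sX,\qquad\theta=c^2,\qquad W=(cH,\,cG).
\]
By uniqueness, $S$ is the state evolution at $\tau=0$ and the algorithm at $\tau=\pi/2$. By Rademacher's and Fubini's theorems, for almost every $\tau$ the solution map is almost surely differentiable at these parameters. All statements about derivatives refer to such $\tau$.

Put $\Gamma=1+\|X\|_\op+|H|+|G|+|\eps|$. We write $O(t)$ for a random quantity whose Frobenius norm is at most $C\Gamma^Ct$, and $O_\op(t)$ for the same bound in operator norm. Lemma~\ref{lem:stab} gives $S=O(1)$, and shows that $J$ and the Jacobian of $S$ in $(\tau,x)$ are $O_\op(1)$.

The function $\Gamma$ is $C$-Lipschitz in $x$, and $\E\Gamma\le C$ because $\E\|X\|_\op\le1+\sqrt\Lambda$ \cite[Theorem~II.13]{DS}. So (iv) gives $\|\Gamma\|_p\le C(1+\sqrt{p/d})$. In particular, every fixed moment of $\Gamma$ is bounded. A second use of (iv) shows that, for tame $f$,
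\begin{equation}\label{eq:conc}
\nabla f=O(1)\quad\Longrightarrow\quad\|f-\E f\|_p\le C\sqrt{p/d}\qquad(1\le p\le2n+1).
\end{equation}
Finally, define
\[
\Delta(\tau)=d^{-1/2}+\bigl|\E[U^\top U]-K_u\bigr|+\bigl|\E[V^\top V]-K_v\bigr|+\bigl|\E[G^\top V]-cK_uB_u\bigr|+\bigl|\E[H^\top U]-cK_vB_v\bigr|.
\]
This function is continuous, and $\Delta(0)=d^{-1/2}$ by Definition~\ref{def:SE}.

\paragraph{Step 1: Response matrices.}
Define the $T\times T$ matrix $R_u$, and its mirror image $R_v$, by
\[
(R_u)_{\ell k}=\frac1d\sum_{j=1}^d\frac{\partial V_{jk}}{\partial W^v_{j\ell}}.
\]
Its entries are normalized traces of blocks of $J$, so $R_u=O(1)$. Since $W^v=cG$,
\[
\frac1d\sum_j\partial^*_{G_{j\ell}}V_{jk}=\bigl(K_u^{-1}G^\top V-cR_u\bigr)_{\ell k}.
\]
By (i), the left side has mean zero. By (iii), its second moment is
\[
\frac1d(K_u^{-1})_{\ell\ell}\,\E|v_k|^2+\frac1{d^2}\,\E\operatorname{tr}\bigl[(\partial v_k/\partial g_\ell)^2\bigr]\le\frac Cd.
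\]
The entries of $V^\top V$ and $G^\top V$ have gradient $O(1)$, so \eqref{eq:conc} applies to them. Together, these facts give
\begin{gather}
\E[G^\top V]=cK_u\,\E R_u,\label{eq:mean}\\
\|V^\top V-K_v\|_2+\|G^\top V-cK_uB_u\|_2+\|c(R_u-B_u)\|_2\le C\Delta,\label{eq:three}
\end{gather}
and their mirror images.

\paragraph{Step 2: A vector field that preserves expectations.}
Define
\[
\dot X_{ij}=\frac1d\sum_k\bigl(\partial^*_{H_{ik}}V_{jk}-\partial^*_{G_{jk}}U_{ik}\bigr),\qquad
\dot H_{ik}=-\frac1d\sum_j\partial^*_{X_{ij}}V_{jk},\qquad
\dot G_{jk}=\frac1d\sum_i\partial^*_{X_{ij}}U_{ik},
\]
and let $D$ be the directional derivative
\[
D=\partial_\tau+\sum_{i,j}\dot X_{ij}\,\partial_{X_{ij}}+\sum_{i,k}\dot H_{ik}\,\partial_{H_{ik}}+\sum_{j,k}\dot G_{jk}\,\partial_{G_{jk}}.
\]
Let $F(\tau,x)$ be tame. By (ii), for all $i,j,k$,
\[
\E\bigl[\partial_{X_{ij}}F\;\partial^*_{H_{ik}}V_{jk}\bigr]=\E\bigl[\partial_{H_{ik}}F\;\partial^*_{X_{ij}}V_{jk}\bigr],\qquad
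\E\bigl[\partial_{X_{ij}}F\;\partial^*_{G_{jk}}U_{ik}\bigr]=\E\bigl[\partial_{G_{jk}}F\;\partial^*_{X_{ij}}U_{ik}\bigr].
\]
So the three sums in $DF$ cancel in expectation. The function $\tau\mapsto\E F$ is Lipschitz, and we obtain the exact identity
\begin{equation}\label{eq:transport}
\frac{\mathrm d}{\mathrm d\tau}\E F=\E[DF].
\end{equation}

\paragraph{Step 3: The solution barely moves along the field.}
We first compute the field. By \eqref{eq:chain},
\[
\partial_{X_{ij}}V_{jk}=s\sum_\ell\Bigl(V_{j\ell}\,\frac{\partial V_{jk}}{\partial W^u_{i\ell}}-U_{i\ell}\,\frac{\partial V_{jk}}{\partial W^v_{j\ell}}\Bigr).
\]
Sum over $j$. The first term becomes the $i$th coordinate of $s\sum_\ell(\partial v_k/\partial w^u_\ell)^\top v_\ell$, a vector that is $O(1)$. The second becomes $-sd\,(UR_u)_{ik}$. Thus
\begin{equation}\label{eq:onsager}
\Bigl(\frac1d\sum_j\partial_{X_{ij}}V_{jk}\Bigr)_{i,k}=-sUR_u+O(1/d).
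\end{equation}
The derivative terms in $\dot X$ are $c/d$ times sums of $T$ blocks of $J$ or their transposes. Therefore
\[
\dot H=-XV-sUR_u+O(1/d),\qquad\dot X=HK_v^{-1}V^\top-UK_u^{-1}G^\top+O_\op(1/d).
\]
Along $D$, the parameters of \eqref{eq:forced} move with velocities $\dot M=cX+s\dot X$, $\dot\theta=-2sc$ and $\dot W^u=-sH+c\dot H$. Hence \eqref{eq:chain} gives $DS=J[E^u,E^v]$, where $E^v$ is the mirror image of
\begin{align*}
E^u&=(-sH+c\dot H)+(cX+s\dot X)V+2sc\,UB_u\\
&=sHK_v^{-1}\bigl(V^\top V-K_v\bigr)-sUK_u^{-1}\bigl(G^\top V-cK_uB_u\bigr)-sU\,c(R_u-B_u)+O(1/d).
\end{align*}
The terms $\pm cXV$ have canceled, and the three differences that remain are those in \eqref{eq:three}. By the Cauchy--Schwarz inequality, for every fixed $m$,
\begin{equation}\label{eq:slow}
\E\bigl[\Gamma^m|DS|\bigr]\le C_m\Delta.
\end{equation}
If $\Psi$ is pseudo-Lipschitz, then $\Psi(S)$ is tame and $|D\Psi(S)|\le(1+2|S|)\,|DS|$ almost everywhere. So \eqref{eq:transport} and \eqref{eq:slow} yield
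\begin{equation}\label{eq:test}
\Bigl|\frac{\mathrm d}{\mathrm d\tau}\E\Psi(S)\Bigr|\le C\Delta.
\end{equation}

\paragraph{Step 4: Bounding $\Delta$.}
The entries of $U^\top U$ and $V^\top V$ are pseudo-Lipschitz functions of $S$. By \eqref{eq:test}, the corresponding two terms of $\Delta(\tau)$ are at most $C\int_0^\tau\Delta$.

The matrix $Q(\tau)=\E[G^\top V]$ needs one more calculation, because it involves $G$ explicitly. By \eqref{eq:transport},
\[
Q'=\E[\dot G^\top V]+\E[G^\top DV],
\]
and the last term has norm at most $C\Delta$ by \eqref{eq:slow}. For the first term, (i) gives
\[
\E[\dot G^\top V]_{\ell k}=\frac1d\sum_{i,j}\E\bigl[V_{jk}\,\partial^*_{X_{ij}}U_{i\ell}\bigr]=\sum_i\E\Bigl[U_{i\ell}\cdot\frac1d\sum_j\partial_{X_{ij}}V_{jk}\Bigr].
\]
By \eqref{eq:onsager}, this matrix is within $C/d$ of $-s\,\E[U^\top UR_u]$. Since $R_u=O(1)$, the mirror image of \eqref{eq:three} lets us replace $U^\top U$ by $K_u$ at a cost of $C\Delta$. Also $K_u\E R_u=Q/c$ by \eqref{eq:mean}. Hence $|Q'+(s/c)Q|\le C\Delta$, that is, $|(Q/c)'|\le C\Delta/c$. Now $Q(0)=K_uB_u$ and the cosine is decreasing, so for $\tau<\pi/2$,
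\[
\bigl|Q(\tau)-\cos\tau\;K_uB_u\bigr|\le C\int_0^\tau\frac{\cos\tau}{\cos t}\,\Delta(t)\,\mathrm dt\le C\int_0^\tau\Delta(t)\,\mathrm dt.
\]
The mirror image bounds the last term of $\Delta$. Altogether, $\Delta(\tau)\le d^{-1/2}+C\int_0^\tau\Delta$. Gr\"onwall's inequality and continuity give
\begin{equation}\label{eq:delta}
\Delta(\tau)\le Cd^{-1/2}\qquad\text{for all }\tau\in[0,\pi/2].
\end{equation}

\paragraph{Step 5: Conclusion.}
Let $F_\tau=\psi(U,\,Y^u+UB_u,\,V,\,Y^v+VB_v)$. Up to a constant factor, this is a pseudo-Lipschitz function of $S$. At $\tau=0$ it equals $\psi(U^\SE,H,V^\SE,G)$, and at $\tau=\pi/2$ it equals the empirical quantity in the theorem. By \eqref{eq:test} and \eqref{eq:delta},
\[
|\E F_{\pi/2}-\E F_0|\le Cd^{-1/2}.
\]
Apply \eqref{eq:conc} to $F_{\pi/2}$ with $p=\log(e/\delta)\le2n+1$. By Markov's inequality, $|F_{\pi/2}-\E F_{\pi/2}|\le eC\sqrt{p/d}$ outside an event of probability $e^{-p}\le\delta$. Since $d=n/\Lambda$, the theorem follows. \qed

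\subsection{Proof of Lemma~\ref{lem:stab}}\label{sec:helper}

Stack $z_k=(u_k,v_k)$ and $y_k=(y^u_k,y^v_k)$, and let $\nabla\phi_k=(\nabla\phi_k^u,\nabla\phi_k^v)$. Column $k$ of \eqref{eq:forced} reads
\[
y_k=A_kz_k+r_k,\qquad A_k=\begin{pmatrix}-\theta(B_u)_{kk}I&M\\-M^\top&-\theta(B_v)_{kk}I\end{pmatrix},
\]
where $r_k$ is linear in $(W,Z_{k-1})$ with bounded coefficients. By Theorem~\ref{thm:unique}, the diagonals of $B_u$ and $B_v$ are nonnegative, so $z^\top A_kz\le0$ for all $z$.

At $k=1$ and at first-order steps, $z_k$ is an explicit $L$-Lipschitz function of $\eps$ and the earlier columns. At a saddle step, $z_k$ solves
\[
\Phi(z):=\nabla\phi_k(z;Z_{k-1},\eps)-A_kz=r_k.
\]
The map $\Phi$ is Lipschitz and $\mu$-strongly monotone. So $z\mapsto z-t(\Phi(z)-r_k)$ is a contraction for small $t>0$, and there is a unique solution. Monotonicity also gives $\mu|z-z'|\le|\Phi(z)-\Phi(z')|$. Taking for $z'$ the solution with other data $(W',\eps')$, and then taking $z'=0$, we get
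\[
\mu|z_k-z_k'|\le|r_k-r_k'|+L\,\bigl|(Z_{k-1},\eps)-(Z_{k-1}',\eps')\bigr|,\qquad
\mu|z_k|\le|r_k|+2K_0+L\,|(Z_{k-1},\eps)|.
\]
For either type of step, passing from $z_k$ to $y_k$ costs a factor $C(1+\|M\|_\op)$. Induction on $k$ gives the Lipschitz bound in $(W,\eps)$ and the bound on $|S|$.

Finally, the solution $S$ for $(M,\theta,W)$ also solves \eqref{eq:forced} for the parameters
\[
\bigl(M+\dot M,\ \ \theta+\dot\theta,\ \ W^u-\dot MV+\dot\theta\,UB_u,\ \ W^v+\dot M^\top U+\dot\theta\,VB_v\bigr)
\]
whenever $\theta+\dot\theta\in[0,1]$. A change in $(M,\theta)$ can thus be traded for a change in $W$, which proves that $S$ is locally Lipschitz in all its arguments. The same observation shows that the derivative of $S$ in the displayed direction is zero. By linearity, this is \eqref{eq:chain}. \qed

\section{Discussion}\label{sec:discussion}

The discussion section of \cite{CCPV} asks for sharper guarantees for saddle updates without sample splitting. Theorem~\ref{thm:finite} gives the optimal rate in $n$ at every fixed horizon. Its proof uses convexity only through Lemma~\ref{lem:stab}, so it applies to any other update for which a state evolution exists and that lemma holds.

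Two limitations remain. First, we have not tracked the growth of the constant with $T$, and the Gr\"onwall step exponentiates the Lipschitz constant of the whole trajectory. For first-order methods with a growing horizon, the explicit bounds of \cite{Ree} are the better tool. Second, like \cite{CCPV}, we assume in the finite-sample theorem that $K_u$ and $K_v$ are invertible, and our constant deteriorates as they approach singularity.

\appendix

\section{Ancillary results: Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

Part (iii) is the covariance formula for the divergence operator \cite[Section~1.3]{Nua}, known in statistics as the second-order Stein formula \cite{BZ}. Part (iv) is the Maurey--Pisier inequality \cite{Pis}.

All four statements involve only first derivatives. Mollifying a tame function gives smooth functions that converge almost everywhere together with their gradients, under a common polynomial bound. By dominated convergence, we may therefore assume that $f$ and $F$ are smooth, with all derivatives of polynomial growth.

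Part (i) is integration by parts. By (i), both sides of (ii) equal $\E[f\,\partial_a\partial_bF]$. For (iii), use (i), then the relation $\partial_a\partial_b^*=\partial_b^*\partial_a+(\Sigma^{-1})_{ab}$, and then (i) again:
\[
\E[\partial_a^*f\,\partial_b^*F]=\E[f\,\partial_a\partial_b^*F]=(\Sigma^{-1})_{ab}\E[fF]+\E[\partial_bf\,\partial_aF].
\]
For (iv), let $x'$ be an independent copy of $x$ and put $x_t=x\sin t+x'\cos t$. Then $(x_t,\dot x_t)$ has the law of $(x,x')$, and $f(x)-f(x')=\int_0^{\pi/2}\nabla f(x_t)^\top\dot x_t\,\mathrm dt$. Jensen's and Minkowski's inequalities give
\[
\|f-\E f\|_p\le\frac\pi2\,\bigl\|\nabla f(x)^\top x'\bigr\|_p.
\]
Given $x$, the variable on the right is a centered Gaussian with variance at most $\|\Sigma\|_\op|\nabla f(x)|^2$. A standard Gaussian has $L^p$ norm at most $\sqrt p$, and (iv) follows. \qed

\end{document}
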